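\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ccal}{\mathcal C}
\newcommand{\fcal}{\mathcal F}
\newcommand{\hcal}{\mathcal H}
\newcommand{\kcal}{\mathcal K}
\newcommand{\rcal}{\mathcal R}
\newcommand{\vcal}{\mathcal V}
\newcommand{\cc}{\mathfrak c}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
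\newtheorem{defin}[theo]{{\sc Definition}}

\title[Random zeros beyond positive curvature]{Variance and asymptotic normality of random zeros beyond positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the common zeros of $k$ independent Gaussian polynomials of degree $N$ in $m\ge2$ variables. The Gaussian measure comes from an $L^2$ norm on a strongly convex domain or on its boundary, or from a weight whose equilibrium potential has a regular exterior foliation. In every codimension we find the variance asymptotics and the limit law of the smooth linear statistics. This answers a question of Shiffman and Zelditch for these ensembles. For $k=m$ the variance has order $N^{m-1}$, one power of $N$ more than for a positive line bundle, and it is produced by the few zeros lying away from the support of the equilibrium measure. For domains there is a transition at $k=(m+1)/2$. Above it the fluctuations are Gaussian, with variance of order $N^{2k-m-1}$. Below it they stay bounded and are governed by a Gaussian holomorphic function on the domain.
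\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the fluctuation of the common zeros of independent Gaussian polynomials $p_1,\dots,p_k$ in $m$ complex variables, as their degree $N$ tends to infinity. An inner product on the space $\pcal_N$ of polynomials of degree $\le N$ determines the Gaussian measure, and a test form $\phi$ determines the smooth linear statistic
$$(Z_N,\phi)=\int_{p_1=\dots=p_k=0}\phi .$$
When the inner product comes from a positively curved Hermitian metric, Shiffman and Zelditch \cite{SZ3} showed that the variance is $N^{2k-m-2}(c_\phi+o(1))$. They proved asymptotic normality for $k=1$, extending a theorem of Sodin and Tsirelson \cite{ST}, and Guo \cite{Gu} has recently proved it for all $k$.

Many natural inner products are not of this kind. They come from a measure on a domain or its boundary, as for the Kac polynomials, or from a weight that is not the potential of a positive metric on projective space. The zeros then follow an equilibrium measure \cite{SZ1,Bl,BS,Be}, and Problem 4 of \cite[\S5]{SZ3} asks for the asymptotics of the variance. For $m\ge2$ the best general estimate we know of is Shiffman's upper bound $O(N^{2k-2})$ \cite{Sh}. The limit theorems we know of, such as Bayraktar's \cite{Ba}, concern test forms supported where the curvature is positive. We determine the variance and the limit law for arbitrary smooth test forms, in every codimension.

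We begin by describing the ensembles. Put $dd^c=\frac i\pi\partial\dbar$, identify $\pcal_N$ with $H^0(\CP^m,\mathcal O(N))$, and let $B$ be the hyperplane at infinity. We consider three types of squared norm:
\begin{itemize}
\item[(a)] $\int_{\partial D}|p|^2d\mu$, where $D\subset\C^m$ is a smoothly bounded domain and $\mu$ has a positive continuous density on $\partial D$;
\item[(b)] $\int_D|p|^2d\mu$, where $\mu$ has a positive continuous density on $\overline D$;
\item[(c)] $\int_{\C^m}|p|^2e^{-2Nq}d\mu$, where $q$ is smooth and real. Here either $e^{-2q}$ is a smooth metric on $\mathcal O(1)$ and $\mu$ is a smooth volume form on $\CP^m$, or $\liminf_{z\to\infty}q(z)/\log|z|>1$ and $\mu$ is Lebesgue measure.
\end{itemize}
The equilibrium potential $V$ is the upper envelope of the plurisubharmonic functions of logarithmic growth that are $\le0$ on $\overline D$ in cases (a), (b), or $\le q$ in case (c). In case (c), $D$ denotes the interior of $\{V=q\}$. Let $E=\CP^m\setminus D$, let $E^\circ$ be its interior, and let $\Delta$ be the unit disc.

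\begin{defin}\label{reg}
The ensemble is \emph{regular} if $D$ is a bounded domain with smooth boundary and the following hold.
\begin{itemize}
\item[i)] The metric $e^{-2V}$ on $\mathcal O(1)$ is smooth on $E$, up to the boundary, and its curvature form $\theta=dd^cV$ has rank $m-1$ on $E$.
\item[ii)] There is a smooth fibration $\pi:E\to B$ by closed discs on which $\theta$ vanishes, with local trivializations $\Psi(\zeta,b)$, $\zeta\in\overline\Delta$, that are holomorphic in $\zeta$ and satisfy $\Psi(0,b)=b$. We call these discs \emph{leaves}.
\item[iii)] In case (c), $dd^cq>0$ on $\overline D$. Moreover, on $E$ the function $q-V$ vanishes exactly to second order along $\partial D$, and is bounded below by a positive constant outside each neighborhood of $\partial D$.
\end{itemize}
\end{defin}

\emph{If $D$ is strongly convex, the ensembles {\rm(a)} and {\rm(b)} are regular.} Indeed, Lempert \cite{Le} proved that $V$ is then smooth on $\C^m\setminus D$, and that this set is smoothly foliated by punctured discs on which $V=-\log|\zeta|$. Smoothness of the metric and of the foliation across $B$ is proved in \cite[Theorem 2.1, Corollary 3.3 and \S4]{BLM}. The rank of $\theta$ is constant along the leaves (see \S\ref{s-fol}), and it is $m-1$ on $\partial D$ by strict pseudoconvexity.

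In case (c) regularity is a hypothesis, and we do not treat all smooth weights. It holds, for instance, if $q$ is strictly plurisubharmonic, $q(e^{i\vartheta}z)=q(z)$ and $q/\log|z|\to\infty$. Then $V(z)=\inf_{s\ge0}\,[q(e^{-s}z)+s]$, and the leaves lie on lines through $0$. The weight $q=|z|^2/2$ gives the Weyl polynomials.

Our formulas involve two functions of a pair of points on a leaf. The differential of $\pi$ identifies the normal space of the leaf at $\Psi(\zeta,b)$ with the real vector space $T_bB$, which thus acquires a complex structure $J_\zeta$. Put
$$\tau(\zeta,\zeta')=\frac{(1-|\zeta|^2)(1-|\zeta'|^2)}{|1-\zeta\bar\zeta'|^2},\qquad
\kappa(\zeta,\zeta')=\det\Big(\frac{J_\zeta+J_{\zeta'}}2\Big)^{-1/2}.$$
If the foliation is holomorphic then $\kappa\equiv1$. We write $\lambda$ for the measure $\theta^{m-1}/(m-1)!$ on $B$, and $\Li_s(x)=\sum_{a\ge1}x^a/a^s$.

In cases (a) and (b) the inner product does not depend on $N$, and the Gaussian series in the orthonormal polynomials converges in $D$. We let $X_D(\phi)$ be the centered linear statistic of the common zeros of $k$ independent copies of this series. When $\phi$ is not compactly supported in $D$, it is defined by an $L^2$ limit (\S\ref{s-int}). Our first result gives the variance.

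\begin{theo}\label{main}
Let $m\ge2$ and $1\le k\le m$. Consider a regular ensemble, and let $\phi$ be a real $(m-k,m-k)$-form on $\CP^m$ with $C^2$ coefficients. There is a constant $\sigma_E^2(\phi)\ge0$, depending only on $\phi$ and $V|_E$, with the following properties.
\begin{itemize}
\item[i)] If the ensemble is of type {\rm(c)}, or $2k>m+1$, or $dd^c\phi=0$ on $D$, then
$$\var(Z_N,\phi)=N^{2k-m-1}\big[\sigma_E^2(\phi)+o(1)\big].$$
\item[ii)] If the ensemble is of type {\rm(a)} or {\rm(b)} and $2k\le m+1$, then
$$\lim_{N\to\infty}\var(Z_N,\phi)=\begin{cases}\var X_D(\phi)+\sigma_E^2(\phi),&2k=m+1,\\ \var X_D(\phi),&2k<m+1.\end{cases}$$
\item[iii)] Define a $2$-form $\psi$ on each leaf by $\theta^{k-1}\wedge dd^c\phi=\psi\wedge\theta^{m-1}/(m-1)!$. Then
\begin{equation}\label{poly}
\sigma_E^2(\phi)\ \ge\ \frac14\int_B\left[\iint_{\Delta\times\Delta}\frac{\Li_{m+1}(\tau\kappa)}{\kappa}\,\psi(\zeta)\psi(\zeta')\right]d\lambda,
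\end{equation}
with equality for $k=1$. If $\psi\not\equiv0$ then $\sigma_E(\phi)>0$, and the converse holds for $k=1$ and $k=m$.
\end{itemize}
\end{theo}

For general $k$, the constant is the sum of the $k$ integrals \eqref{vj}. It does not depend on $\mu$, nor on whether $V|_E$ arises from a domain or from a weight. Our second result gives the limit law.

\begin{theo}\label{AN}
Under the hypotheses of Theorem \ref{main}{\rm(i)},
$$N^{\frac{m+1}2-k}\big[(Z_N,\phi)-\E(Z_N,\phi)\big]$$
converges in law to a centered Gaussian variable $\mathcal N$ of variance $\sigma_E^2(\phi)$. Under those of Theorem \ref{main}{\rm(ii)}, $(Z_N,\phi)-\E(Z_N,\phi)$ converges in law to $X_D(\phi)$ if $2k<m+1$, and to $X_D(\phi)+\mathcal N$, with independent summands, if $2k=m+1$.
\end{theo}

If $\phi$ is a positive form with compact support in $D$, then $X_D(\phi)$ is bounded below, so it cannot be a nondegenerate Gaussian variable.

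For $k=m$, the form $\psi$ is a multiple of $dd^c\phi$ restricted to the leaf. A harmonic function on a leaf that vanishes near its center is zero, so we obtain:

\begin{cor}
Let $m\ge2$, and let $p_1,\dots,p_m$ be independent Gaussian polynomials for the norm {\rm(a)} or {\rm(b)} of a smooth strongly convex domain $D$. Suppose that $\phi\in C_c^2(\C^m)$ is real and does not vanish identically outside $D$. Then the sum of $\phi$ over the common zeros has variance asymptotic to $\sigma_E^2(\phi)N^{m-1}$, with $\sigma_E(\phi)>0$, and it is asymptotically normal.
\end{cor}

The zeros of this system equidistribute on $\partial D$, and on average only $O(N^{m-1})$ of the $N^m$ zeros lie in a given compact subset of $E^\circ$. Yet it is the exterior that determines the fluctuations.

The proofs rest on three ideas. The first is that the Szeg\H o kernel in $E^\circ$ decays at the scale $N^{-1/2}$ across the leaves, and not at all along them. Its scaling limit is the kernel of a Hardy space on the leaf with values in a Fock space, whose complex structure $J_\zeta$ varies along the leaf. The second is a decomposition of $\CP^m$ into dyadic layers about $\partial D$. The variance of a layer is bounded by counting cells, and this locates the transition at $2k=m+1$. The third is to add the polynomials one at a time. The statistic becomes a martingale with $k$ increments, and each increment is a codimension one statistic on a random subvariety.

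In one variable, exterior kernel asymptotics go back to Szeg\H o and Carleman, and were applied to random zeros in \cite{SZ1}. For varying weights they are due to Hedenmalm--Wennman \cite{HW} and Ameur--Cronvall \cite{AC}, and outlying zeros are studied in \cite{BGNW}. For related kernel asymptotics in several variables, with additional symmetry or structure, see \cite{ZZ,Mo}. We borrow several methods from earlier work: comparison with a local model through the extremal property of the kernel, as in \cite{Be}; correction of approximate polynomials by $\dbar$-estimates, as in \cite{HW}; induction on the codimension \cite{SZ2,Sh}; and the chaos expansion of the logarithm \cite{ST}.

Section \ref{s-back} sets up the geometry, the model space and the martingale. The kernel estimates are proved in \S\ref{s-ker}, Theorem \ref{main} in \S\ref{s-var}, and Theorem \ref{AN} in \S\ref{s-AN}. Some remaining questions are listed in \S\ref{s-open}.

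\section{Background}\label{s-back}

Throughout, $n=m-1$, and $\omega$ and $\vol$ are the Fubini--Study form and volume. The constants $C,c>0$ do not depend on $N$ or on the leaf, and $N$ is large. The symbol $\oint_r$ denotes the mean over the circle $|\zeta|=r$.

Let $\hat p$ be the homogenization of $p\in\pcal_N$, and let $U(Z)=\log|Z_0|+V(Z'/Z_0)$. This function extends to a locally Lipschitz plurisubharmonic function on $\C^{m+1}\setminus0$. The pointwise norm of $p$ is $|p|_N=|\hat p|e^{-NU}$. Put
$$\nu=1\ \text{ in cases (a), (b)},\qquad\nu=2\ \text{ in case (c)},\qquad\ep=N^{-1/\nu}.$$
In cases (b) and (c) we multiply the inner product by $\ep^{-1}$, which does not affect the zeros. We then write $\|p\|^2=\int|p|_N^2\,d\mu_N$. Let
$$K_N(z)=\sup_{\|p\|\le1}|p(z)|_N^2,$$
and let $e_z\in\pcal_N$ be a unit vector with $|\langle p,e_z\rangle|^2=|p(z)|_N^2/K_N(z)$ for all $p$. The normalized Szeg\H o kernel is $P_N(z,z')=|\langle e_z,e_{z'}\rangle|$.

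\subsection{Coordinates along a leaf}\label{s-fol}

Since $\theta\ge0$ vanishes on the leaves, they are tangent to its kernel. Since $\theta$ is closed, it follows that $\theta=\pi^*(\theta|_B)$.

Two trivializations differ by rotations, so $r=|\zeta|$ is a well-defined function on $E$. Extend the disc bundle smoothly into $D$, up to radius $1+\eta$ for a small $\eta>0$. Let $\tilde V$ be a smooth extension of $V|_E$, and let $\tilde U$ be its homogenization. If $\nu=1$ then $V=-\log r$ on $E$, and we take $\tilde V=-\log r$. In all cases
\begin{equation}\label{gap}
V-\tilde V\asymp(r-1)^\nu\qquad(1\le r\le1+\eta).
\end{equation}

There are functions $\rho,\gamma>0$ on $\partial D$, with $\rho$ continuous and $\gamma$ smooth, and a probability measure $\mathfrak m$ on $\R$, such that in the coordinates $\zeta=\exp(-\ep s/\gamma+i\vartheta)$,
\begin{equation}\label{collar}
e^{-2N(V-\tilde V)}d\mu_N=(1+o(1))\,\rho\;d\mathfrak m(s)\,\frac{d\vartheta}{2\pi}\,d\lambda,
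\end{equation}
uniformly for bounded $s$. This follows from Taylor's formula, with $\mathfrak m$ equal to $\delta_0$, $e^s1_{s<0}\,ds$ and $\pi^{-1/2}e^{-s^2}ds$ in the three cases. In cases (b) and (c) we also have
\begin{equation}\label{muup}
\mu_N\le C\ep^{-1}e^{-cN(1-r)_+^\nu}\vol,
\end{equation}
where $(1-r)_+=0$ on $D$. We let $\rho^\sharp$ be the continuous extension of $\rho$ to $E$ whose logarithm is harmonic on each leaf.

Fix $b\in B$. Choose a holomorphic lift $f:\overline\Delta\to\C^{m+1}\setminus0$ of its leaf with $U\circ f=0$. If $\nu=1$, take $f=(\zeta,\zeta\Psi(\zeta,b))$. The covector $\ell=2\partial U(f)$ is holomorphic in $\zeta$, because $f'$ is in the kernel of $\partial\dbar U$. It satisfies $\ell\cdot f=1$ and $\ell\cdot f'=0$.

Complete $f'$ to a holomorphic frame $f',Y_1,\dots,Y_n$ of $\ker\ell$, smooth on $\overline\Delta$. If $\nu=1$ then $f_0'=1$, and we take the $Y_j$ with vanishing $0$-th coordinate. Extend these vectors smoothly to $|\zeta|\le1+\eta$, keeping $[f]=\Psi(\cdot,b)$ and the normalizations for $\nu=1$. Put
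$$\Xi(\zeta,w)=f(\zeta)+\sum w_jY_j(\zeta),\qquad x=(|\zeta|-1)_+ .$$
For small $\eta$, $[\Xi]$ defines coordinates on the tube $|\zeta|\le1+\eta$, $|w|\le\eta$. They are holomorphic for $|\zeta|<1$, and $\dbar\,\Xi=O(x^\infty)$. Locally in $b$ all choices can be made smooth in $b$, so our estimates are uniform by compactness. We have
\begin{equation}\label{Phi}
\begin{gathered}
\Phi:=2\tilde U\circ\Xi=Q(\zeta,w)+O(|w|^3)+O(x^\infty),\\
r=|\zeta|+O(|w|^{2/\nu})+O(x^\infty),
\end{gathered}
\end{equation}
where $Q=w^*H(\zeta)w+\Re\,(w^tS(\zeta)w)$ and $H>0$. For $\nu=1$, the second relation follows from the identity $r=|\zeta|e^{-\Phi/2}$. We normalize $H(0)=I$ and put $h=(\det H)^{1/2}$.

Use $u=w|_B$ as a coordinate on $B$ near $b$. The leaf through $u$ has $w=A_\zeta u+O(|u|^2)$, where $A_\zeta$ is an $\R$-linear isomorphism and $A_0=I$. Both $w$ and $\partial_w\Phi$ are holomorphic along each leaf. Differentiating in $u$, we find that
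$$A_\zeta u=A_1(\zeta)u+A_2(\zeta)\bar u,\qquad L_\zeta u:=\partial_wQ(\zeta,A_\zeta u)=L_1(\zeta)u+L_2(\zeta)\bar u$$
are holomorphic in $\zeta$, and smooth on $\overline\Delta$. The identity $\theta=\pi^*(\theta|_B)$ gives
\begin{equation}\label{symp}
\Im\big((A_\zeta u)^*H(\zeta)A_\zeta v\big)=\Im(u^*v).
\end{equation}

\subsection{The model space of a leaf}

Let $\fcal_\zeta$ be the Fock space of entire functions on $\C^n$ with norm
$$\|F\|_\zeta^2=\pi^{-n}\det H(\zeta)\int|F|^2e^{-Q(\zeta,w)}dw,$$
and let $\fcal$ be the standard Fock space, for which $Q=|w|^2$. The Weyl operators
$$(W_uF)(w)=F(w-A_\zeta u)\exp\big(L_\zeta u\cdot(w-\tfrac12A_\zeta u)\big)$$
are unitary on $\fcal_\zeta$. By \eqref{symp}, $W_uW_v=e^{i\Im(u^*v)}W_{u+v}$, as on $\fcal$. They also preserve functions that are jointly holomorphic in $(\zeta,w)$.

The substitution $w'=H^{1/2}w$, together with multiplication by $e^{-w^tSw/2}$, identifies $\fcal_\zeta$ with $\fcal$. With $A_j'=H^{1/2}A_j$, equation \eqref{symp} reads
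$$A_1'^*A_1'-A_2'^{\,t}\bar A_2'=I,\qquad A_2'^*A_1'=A_1'^{\,t}\bar A_2'.$$
Thus $A_1$ is invertible, $M'=\bar A_2'A_1'^{-1}$ is symmetric, and $I-M'^*M'=(A_1'A_1'^*)^{-1}$. Put
$$\Gamma(\zeta,w)=\exp\big(\tfrac12w^tL_1A_1^{-1}w\big).$$
This function is holomorphic in $(\zeta,w)$, and under the identification it becomes $\exp(\frac12w'^tM'w')$. Hence $|\Gamma|^2e^{-Q}\le e^{-c|w|^2}$, and
\begin{equation}\label{Gnorm}
\|\Gamma\|_\zeta^2=\det(I-M'^*M')^{-1/2}=|\det A_1'|=h\,|\det A_1|.
\end{equation}

The function $\Gamma$ is annihilated by $A_1^t\partial_w-L_1^tw$, which up to sign is the $u$-linear part of the generator of $W_u$. By the Stone--von Neumann theorem \cite[Ch.~1]{Fo}, there is therefore a map $T_\zeta:\fcal\to\fcal_\zeta$ such that $h^{-1/2}T_\zeta$ is unitary, $T_\zeta$ intertwines the $W_u$, and $T_\zeta1=(\det A_1)^{-1/2}\Gamma$.

Let $O$ be an outer function on $\Delta$ with $|O|^2=h\rho$ on $\partial\Delta$. Define
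$$\hcal=\big\{F(\zeta,\cdot)=O(\zeta)^{-1}T_\zeta\,\mathbf f(\zeta):\ \mathbf f\in H^2(\Delta,\fcal)\big\},\qquad\|F\|_\hcal=\|\mathbf f\|_{H^2}.$$
The finite sums of functions $\zeta^jW_u\Gamma$ are dense in $\hcal$, since the $W_u1$ are total in $\fcal$ and $O(\det A_1)^{1/2}$ is bounded above and below. For these sums, $\|F\|_\hcal^2=\oint_1\|F\|_\zeta^2\,\rho$. Since $|F|^2e^{-Q}\le\|F\|_\zeta^2$, it follows that $\hcal$ consists of holomorphic functions on $\Delta\times\C^n$.

\begin{lem}\label{model}
{\rm i)} A holomorphic function $F$ on $\Delta\times\C^n$ belongs to $\hcal$ if $\oint_r\|F\|_\zeta^2\rho^\sharp$ is bounded for $r<1$. For $F\in\hcal$, this quantity tends to $\|F\|^2_\hcal$ as $r\to1$.

{\rm ii)} The reproducing kernel $\kcal$ of $\hcal$ equals $he^Q/(|O|^2(1-|\zeta|^2))$ on the diagonal. At the points $(\zeta,A_\zeta u)$ and $(\zeta',A_{\zeta'}u')$, its normalized modulus $P_\infty$ satisfies
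\begin{equation}\label{Pinf}
P_\infty^2=\tau\kappa\,e^{-\mathfrak q(u-u')},\qquad\pi^{-n}\int_{\C^n}\kappa\,e^{-\mathfrak q(u)}du=1,
\end{equation}
where $\mathfrak q$ is a positive definite quadratic form depending on $\zeta,\zeta'$.
\end{lem}

\begin{proof}
i) The vector $\mathbf f_0(\zeta)=T_\zeta^{-1}F(\zeta,\cdot)$ is defined almost everywhere, and its norm is in $L^2(\Delta)$. On $\fcal$, the operator $\pi^{-n}\int e^{-|u|^2/2}W_u\,du$ is the orthogonal projection onto the constants. Applying this to $W_{-v}\mathbf f_0(\zeta)$, then applying $T_\zeta$ and evaluating at $w=0$, we get
$$(\det A_1)^{-1/2}\langle\mathbf f_0(\zeta),W_v1\rangle=\pi^{-n}\int e^{-|u|^2/2}\,(W_uW_{-v}F)(\zeta,0)\,du .$$
The functions $(W_uW_{-v}F)(\cdot,0)$ are holomorphic and bounded by $\|F\|_\zeta$, so the right side is holomorphic. Hence $\mathbf f_0$ agrees almost everywhere with a holomorphic $\fcal$-valued function. Now $\|O\mathbf f_0\|^2=|O|^2\|F\|_\zeta^2/h$, and $|O|^2/(h\rho^\sharp)\to1$ uniformly as $|\zeta|\to1$. This proves (i).

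ii) The kernel of $H^2(\Delta,\fcal)$ is $(1-\zeta\bar\zeta')^{-1}I$, which gives the value on the diagonal. Let $\mathsf v_\zeta\in\fcal$ be the unit vector that corresponds under $T_\zeta$ to evaluation at $w=0$. It is the Gaussian vacuum vector of the complex structure $J_\zeta=A_\zeta^{-1}iA_\zeta$, and
$$P_\infty^2=\tau\,|\langle W_u\mathsf v_\zeta,W_{u'}\mathsf v_{\zeta'}\rangle|^2 .$$
The second factor is a centered Gaussian function of $u-u'$. Its integral against $\pi^{-n}du$ is $1$, by the orthogonality relations \cite[Ch.~1]{Fo}.

It remains to find its value at $0$. For $\zeta'=0$, this value is $|\det A_1'|^{-1}$ by \eqref{Gnorm}. Since $A_1'$ is the complex linear part of the symplectic map $H^{1/2}A_\zeta$, we have $|\det A_1'|^2=\det_\R\frac12(J_\zeta+J_0)$. The same computation applies with $J_{\zeta'}$ in place of $J_0$.
\end{proof}

\subsection{A martingale formula for the variance}

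Let $\mathsf Y_j$ be the current of integration over $\{p_1=\dots=p_j=0\}$, with $\mathsf Y_0=1$. By Bertini's theorem this set is almost surely smooth of codimension $j$. Let $\Omega=\E\,\mathsf Y_1$. This is the smooth semipositive form given locally by $\frac12dd^c\log\E|p_1|^2$. Put
$$l_j(z)=\log|\xi_j(z)|-\E\log|\xi_j(z)|,\qquad\xi_j(z)=\langle p_j,e_z\rangle .$$
For a bounded measurable real $(m-k+1,m-k+1)$-form $\alpha$, define
\begin{equation}\label{X}
\Lambda_j=\mathsf Y_{j-1}\wedge\Omega^{k-j}\wedge\alpha,\qquad X_j(\alpha)=\int l_j\,d\Lambda_j,\qquad X(\alpha)=\sum_{j=1}^kX_j(\alpha).
\end{equation}
Given $p_1,\dots,p_{j-1}$, the variable $X_j(\alpha)$ has mean zero. The Poincar\'e--Lelong formula gives $\mathsf Y_j-\Omega\wedge\mathsf Y_{j-1}=dd^c(l_j\mathsf Y_{j-1})$. Multiplying by $\Omega^{k-j}$ and summing over $j$, we obtain
\begin{equation}\label{mart}
(Z_N,\phi)-\E(Z_N,\phi)=X(dd^c\phi).
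\end{equation}

In terms of the Laguerre polynomials $\mathcal L_a$, we have
\begin{equation}\label{lag}
l_j=-\sum_{a\ge1}\frac{\mathcal L_a(|\xi_j|^2)}{2a},\qquad\E\,\mathcal L_a(|\xi_j(z)|^2)\mathcal L_{a'}(|\xi_j(z')|^2)=\delta_{aa'}P_N(z,z')^{2a}.
\end{equation}
The conditional variance of $X_j(\alpha)$ is therefore
\begin{equation}\label{Vj}
\vcal_j=\frac14\iint\Li_2(P_N^2)\,d\Lambda_j\,d\Lambda_j,\qquad\text{and}\quad\E X(\alpha)^2=\sum_j\E\,\vcal_j .
\end{equation}

\section{Estimates for the Szeg\H o kernel}\label{s-ker}

\subsection{Inequalities on the leaves}

Restrict the measure $|p|_N^2\mu_N$ to $\{r\le1+\eta\}$ and push it forward by $\pi$. Let $I_p(b)$ be the density of the result with respect to $\lambda$. Then $\int I_p\,d\lambda\le\|p\|^2$.

\begin{lem}\label{leaf}
On the leaf over $b$, for all $p\in\pcal_N$ and $r\le1$,
\begin{equation}\label{crude}
\oint_r|p|_N^2\le C\,I_p(b)+N^{-1}\|p\|^2 .
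\end{equation}
For fixed $r<1$ and $\delta>0$, and $N\ge N_0(r,\delta)$,
\begin{equation}\label{sharp}
\oint_r|p|_N^2\,\rho^\sharp\le(1+\delta)I_p(b)+N^{-1}\|p\|^2 .
\end{equation}
\end{lem}

\begin{proof}
By subharmonicity on the leaves, $|p|_N$ attains its maximum on $\overline D$, and on $\partial D$ if $\nu=1$. Since $U$ is locally Lipschitz, Cauchy's estimates show that $|p|_N$ exceeds half of its maximum on a ball of radius $c/N$ about that point. This ball has $\mu_N$-measure at least $N^{-C}$. Hence $|p|_N$ and $|d\hat p|e^{-NU}$ are at most $N^C\|p\|$ on the unit sphere of $\C^{m+1}$.

Put $p_b=\hat p\circ f$ and fix $R$. We have $|p_b|=|p|_N$ on $\overline\Delta$. On the disc $|\zeta|\le1+R\ep$, we have $|p_b|=(1+o(1))|p|_Ne^{N(V-\tilde V)}$ and $\dbar p_b=O(N^{-\infty})\|p\|$. After subtracting a Cauchy transform, we may treat $p_b$ as holomorphic on this disc. This causes additive errors $O(N^{-\infty})\|p\|^2$.

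By \eqref{collar}, $CI_p(b)$ dominates the mean of $|p_b|^2$ over $\partial\Delta$ in case (a), and over the annulus $1\le|\zeta|\le1+\ep$ in the other cases. Circular means increase with the radius, so \eqref{crude} follows.

Next let $g$ be holomorphic in a neighborhood of the region bounded by the curve $\zeta_s(\vartheta)=\exp(-\ep s/\gamma+i\vartheta)$. Cauchy's formula expresses $g$ on the circle $|\zeta|=r$ in terms of $g\circ\zeta_s$. Its kernel tends to $(1-\zeta e^{-i\vartheta})^{-1}$, uniformly for bounded $s$, and the limiting operator is an $L^2$ contraction. Thus
$$\oint_r|g|^2\le(1+o(1))\int|g\circ\zeta_s|^2\,\frac{d\vartheta}{2\pi}.$$
Take $g=p_be^{g_1}$, where $g_1$ is a polynomial such that $2\Re g_1$ is uniformly close to $\log\rho^\sharp$ on $\overline\Delta$. A Fej\'er sum gives such a polynomial, uniformly in $b$. Integrating against $\mathfrak m$ over a large interval and using \eqref{collar}, we get \eqref{sharp}.
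\end{proof}

\subsection{Polynomials concentrated on a leaf}

We rescale about the leaf over $b$ by setting
$$(\rcal_Np)(\zeta,w)=N^{-n/2}\,\hat p\big(\Xi(\zeta,w/\sqrt N)\big).$$

\begin{lem}\label{beam}
{\rm i)} Let $G$ be a finite sum of multiples of the functions $\zeta^jW_u\Gamma$. There are $p_N\in\pcal_N$ such that $\rcal_Np_N\to G$ locally uniformly on $\Delta\times\C^n$ and $\|p_N\|\to\|G\|_\hcal$.

{\rm ii)} For each $R$, we have $K_N\ge c_RN^n/(\ep+|1-r|)$ on $\{r\le1+R\ep\}$.
\end{lem}

\begin{proof}
Extend the coefficients of $G$ smoothly past $|\zeta|=1$. For small $\eta$, the bound $|G|^2e^{-Q}\le Ce^{-c|w|^2}$ persists. It also holds for the first derivatives of $G$, with an extra factor $O(x^\infty)$ for $\dbar G$. Let
$$g(\zeta)=\sum_{0\le j<J}(e^{-i\vartheta_0}\zeta)^j,\qquad1\le J\le1+c_0/\ep,$$
so that $|g|\le C\min(J,|\arg\zeta-\vartheta_0|^{-1})\,e^{Jx}$. Let $\chi$ be a cutoff on the tube, equal to $1$ for $|\zeta|\le1+\eta/2$, $|w|\le\eta/2$. Define a smooth section $s$ of $\mathcal O(N)$ by
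$$\hat s(\Xi(\zeta,w))=N^{n/2}\chi\,g(\zeta)\,G(\zeta,\sqrt Nw).$$

By \eqref{gap} and \eqref{Phi}, $V-\tilde V\ge a(cx^\nu-C|w|^2)$ for every $a\in[0,1]$. Choosing first $a$ and then $\eta$ small, we get
\begin{equation}\label{env}
|s|_N^2\le CN^n|g|^2\exp(-cN|w|^2-cNx^\nu).
\end{equation}
We choose $c_0<1$ so small that the factor $e^{2Jx}$ is absorbed in this exponential.

Each term of $\dbar s$ obeys a bound of the same form, up to a power of $N$, and contains either $d\chi$ or a factor $O(x^\infty)$. Hence $|\dbar s|_N=O(N^{-\infty})$. The weight $V$ is plurisubharmonic and the anticanonical bundle of $\CP^m$ is positive. The H\"ormander--Demailly theorem \cite{De} therefore gives $v$ with
$$\dbar v=\dbar s,\qquad\int|v|_N^2\,d\vol\le C\int|\dbar s|_N^2\,d\vol .$$
Interior estimates for $\dbar$ on balls of radius $1/N$ show that $\sup|v|_N=O(N^{-\infty})$. Put $p_N=s-v\in\pcal_N$.

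In cases (b) and (c), \eqref{muup}, \eqref{Phi} and \eqref{env} give, in the same way,
$$|s|_N^2\,d\mu_N\le C\ep^{-1}N^n\min(J,|\arg\zeta-\vartheta_0|^{-1})^2\,e^{-cN|w|^2-cN||\zeta|-1|^\nu}d\vol .$$
In case (a) we use \eqref{env} on $\partial D$, where $||\zeta|-1|\le C|w|^2$ and $(\arg\zeta,w)$ are coordinates. In each case $\|s\|^2\le CJ$.

For (i), take $J=1$, and parametrize the nearby leaves by $u/\sqrt N$. By \eqref{collar}, \eqref{Phi} and dominated convergence,
$$\|s\|^2\to\oint_1\Big[\pi^{-n}\int|G(\zeta,A_\zeta u)|^2e^{-Q(\zeta,A_\zeta u)}du\Big]\rho=\|G\|_\hcal^2 .$$
Here we used \eqref{symp} to change variables from $u$ to $w$.

For (ii), let $z=\Psi(re^{i\vartheta_0},b)$. Take $G=\Gamma$ and $J=\lceil c_0/(\ep+|1-r|)\rceil$. Then $|p_N(z)|_N^2\ge c_RN^nJ^2$, while $\|p_N\|^2\le CJ$.
\end{proof}

\subsection{Cells}\label{s-cells}

We cover $\CP^m$ by holomorphic polydiscs $\cc$, called cells, and group them into families. Within a family, the concentric enlargements $4\cc$ have bounded overlap.

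\emph{Outer cells.} Choose a maximal $N^{-1/2}$-separated subset of $B$. For large $R_1$, the tubes $\max|w_j|\le R_1N^{-1/2}$ about the corresponding leaves cover $E$. These tubes, and their enlargements, have bounded overlap. Cut each tube by Whitney discs $|\zeta-\zeta_0|\le d/8$, where $d$ is dyadic, $d\le1-|\zeta_0|<2d$ and $d\ge R_0\ep$. If $R_0$ is large, \eqref{Phi} shows that $1-r\asymp d$ on $4\cc$. The cells with a given $d$ form a family.

\emph{Inner cells.} The remaining set lies in $D\cup\{|r-1|\le C\ep\}$. If $\nu=1$, we cover it by the usual nonisotropic affine polydiscs. These have radius $cd$ in the complex normal direction and $c\sqrt d$ in the complex tangential directions, where $d\asymp\ep+\dist(\cdot,\partial D)$ is dyadic. Again the cells with a given $d$ form a family. If $\nu=2$, we use a single family of polydiscs of radius $N^{-1/2}$.

\begin{prop}\label{cells}
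{\rm i)} On each $2\cc$ there is a holomorphic frame of $\mathcal O(N)$ in which $c\le\E|p_1|^2\le C$. On compact subsets of $E^\circ$, $K_N\asymp N^n$.

{\rm ii)} For each family $\ccal$, each $p\in\pcal_N$ and each cell $\cc'$ of any family,
\begin{equation}\label{frame}
\sum_{\cc\in\ccal}\sup_{z\in\cc}|\langle p,e_z\rangle|^2\le C\|p\|^2,\qquad\sum_{\cc\in\ccal}\sup_{\cc\times\cc'}P_N^2\le C .
\end{equation}
\end{prop}

\begin{proof}
Each $4\cc$ carries a holomorphic frame with $|\cdot|_N\asymp1$. For outer cells it is the frame given by $\Xi$. For inner cells it is the polynomial $1$ if $\nu=1$. If $\nu=2$, it is the exponential of an affine function, since $V$ is then $C^{1,1}$. Consequently
\begin{equation}\label{submean}
\sup_{2\cc}|p|_N^2\le\frac C{\vol(\cc)}\int_{4\cc}|p|_N^2\,d\vol .
\end{equation}
Put $\mathsf L=\ep$ for the inner families in cases (b), (c), and $\mathsf L=d$ for all other families. We claim that
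\begin{equation}\label{claim}
\sum_{\cc\in\ccal}\int_{4\cc}|p|_N^2\,d\vol\le C\mathsf L\|p\|^2,\qquad K_N\ge\frac{c\,\mathsf L}{\vol(\cc)}\ \text{ on }4\cc .
\end{equation}

On $E$, the first inequality follows from \eqref{crude}. On $D$ it is immediate in cases (b), (c). In case (a) it follows by majorizing $|p|^2$ by its Poisson integral, since the Poisson kernel has integral $O(d)$ over $\{\dist(\cdot,\partial D)\le Cd\}$.

For outer cells, and for points with $|r-1|\le R\ep$, the second inequality is Lemma \ref{beam}(ii). Consider a deeper point $z\in D$. If $\nu=1$, apply Lemma \ref{beam}(ii) in a degree $N'\le N$ with $N'\asymp1/d$, or use the constant polynomial when $d\asymp1$. This gives $K_N(z)\ge cd^{-m}$ in case (a) and $K_N(z)\ge c\ep d^{-m-1}$ in case (b), as required.

If $\nu=2$, we use the standard peak section. Let $\Re h_z$ be the pluriharmonic part of the second order Taylor polynomial of $q$ at $z$. Let $s$ be $e^{Nh_z}$, cut off to a ball of radius $R'N^{-1/2}$ about $z$ that lies in $D$. Then $|s(z)|_N=1$ and $|s(y)|_N^2\le e^{-cN|y-z|^2}$. Since $dd^cV\ge c\,\omega$ on this ball, the H\"ormander--Demailly estimate gives a correction $v$ with $\int|v|_N^2\,d\vol\le Ce^{-cR'^2}N^{-m}$. As $v$ is holomorphic near $z$, we have $|v(z)|_N\le\frac12$ for large $R'$. By \eqref{muup}, $K_N(z)\ge c\ep N^m$. This proves \eqref{claim}.

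From \eqref{submean} and \eqref{claim} we get $K_N\asymp\mathsf L/\vol(\cc)$ on $2\cc$. This gives (i) and the first inequality of \eqref{frame}. By (i) and the submean inequality, $\sup_{z'\in\cc'}P_N(z,z')^2$ is at most a constant times the mean of $P_N(z,\cdot)^2$ over $2\cc'$. The second inequality of \eqref{frame} follows by applying the first to $p=e_{z'}$ and averaging.
\end{proof}

\subsection{The scaling limit}

Let $B_R(b)\subset B$ be the ball of radius $R/\sqrt N$ about $b$, in the K\"ahler metric $|du|^2$ determined by $\theta|_B$.

\begin{prop}\label{scale}
{\rm i)} For each $b$, the covariance kernel of $\rcal_Np_1$ converges to $\kcal$, locally uniformly on $(\Delta\times\C^n)^2$.

{\rm ii)} For $z\in E^\circ$,
$$\lim_{R\to\infty}\limsup_{N\to\infty}\int_{E\setminus\pi^{-1}B_R(\pi z)}|e_z|_N^2\,d\vol=0 .$$

{\rm iii)} The cross-covariance of the rescalings of $p_1$ about two distinct leaves tends to $0$.
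\end{prop}

\begin{proof}
Suppose that $\|p_N\|\le1$. By Proposition \ref{cells}(i), the functions $\rcal_Np_N$ form a normal family. Let $F$ be the limit along a subsequence. Integrate \eqref{sharp} over $B_R(b)$ and use \eqref{Phi}. Along the subsequence, for all $r<1$ and $R$,
\begin{equation}\label{lsc}
\oint_r\Big[\pi^{-n}\int_{|u|\le R}\big(|F|^2e^{-Q}\big)(\zeta,A_\zeta u)\,du\Big]\rho^\sharp\le\liminf_{N\to\infty}\int_{B_R(b)}I_{p_N}d\lambda\le1 .
\end{equation}
By Lemma \ref{model}(i), $F\in\hcal$ and $\|F\|_\hcal\le1$.

Fix $y\in\Delta\times\C^n$, and let $z_N$ be the corresponding point of $\CP^m$. The variance of $\rcal_Np_1(y)$ is the maximum of $|\rcal_Np(y)|^2$ over $\|p\|\le1$. By what we have just shown, its upper limit is at most $\kcal(y,y)$. By Lemma \ref{beam}(i) and density, its lower limit is at least $\kcal(y,y)$.

Now take $p_N=e_{z_N}$, with the phase chosen so that $\rcal_Np_N(y)>0$. Every limit $F$ satisfies $\|F\|_\hcal\le1$ and $F(y)=\kcal(y,y)^{1/2}$. This forces $F=\kcal(\cdot,y)/\kcal(y,y)^{1/2}$. Thus the kernels converge pointwise, and (i) follows from Vitali's theorem.

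For this $F$ we have $\|F\|_\hcal=1$, so the left side of \eqref{lsc} is close to $1$ for suitable $r$ and $R$. Hence
$$\lim_{R\to\infty}\limsup_{N\to\infty}\int_{B\setminus B_R(b)}I_{p_N}d\lambda=0 .$$
Together with \eqref{crude}, this proves (ii). Together with \eqref{lsc} for another leaf, it shows that the rescaling of $e_{z_N}$ about that leaf tends to $0$. This proves (iii).
\end{proof}

\section{The variance asymptotics: Proof of Theorem \ref{main}}\label{s-var}

\subsection{The contribution of a layer}

For a cell $\cc$, let $a_\cc$ be the product of the squares of its $m-k+1$ largest radii.

\begin{lem}\label{mom}
For $1\le s<\infty$, we have $\big\||\Lambda_j|(\cc)\big\|_{L^s}\le C_s\|\alpha\|_\infty a_\cc$.
\end{lem}

\begin{proof}
Rescale $\cc$ to the unit polydisc, with Euclidean form $\omega_0$, and use the frame of Proposition \ref{cells}(i). Cauchy's estimates give $\Omega\le C\omega_0$ on $\cc$. Also $\omega^{m-k+1}\le Ca_\cc\,\omega_0^{m-k+1}$, and by positivity
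$$|\Lambda_j|\le C\|\alpha\|_\infty\,\mathsf Y_{j-1}\wedge\Omega^{k-j}\wedge\omega^{m-k+1}.$$
It therefore suffices to bound the moments of the $\omega_0$-mass of $\mathsf Y_i$ on compact subsets of $2\cc$. For a cutoff $\chi$,
$$\int\chi\,\mathsf Y_i\wedge\omega_0^{m-i}=\int\log|p_i|\;\mathsf Y_{i-1}\wedge dd^c\chi\wedge\omega_0^{m-i}.$$
The variables $\log|p_i(z)|$ are bounded in $L^s$ and are independent of $\mathsf Y_{i-1}$. The bound follows from Minkowski's inequality and induction on $i$.
\end{proof}

Suppose that $\alpha$ is carried by the cells of one family $\ccal$. By \eqref{Vj}, Lemma \ref{mom} and \eqref{frame},
\begin{equation}\label{layer}
\E\iint P_N^2\,d|\Lambda_j|\,d|\Lambda_j|+\E X(\alpha)^2\le C\|\alpha\|_\infty^2\,a_\cc^2\,\#\ccal .
\end{equation}
Up to constants, the right side is controlled by the following bounds.
$$\begin{array}{l|c|c|c}
\text{family}&a_\cc&\#\ccal&a_\cc(\#\ccal)^{1/2}\\ \hline
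\text{outer}&(d^2+N^{-1})N^{k-m}&N^n/d&N^{k-\frac{m+1}2}\big(d^{3/2}+N^{-1}d^{-1/2}\big)\\
\text{inner},\ \nu=1&d^{\,m-k+1}&d^{-m}&d^{\frac{m+2}2-k}\\
\text{inner},\ \nu=2&N^{k-m-1}&N^m&N^{k-\frac{m+2}2}
\end{array}$$
Since $X$ is linear in $\alpha$, we may split $\alpha$ among the families and sum over the dyadic $d\ge c\ep$. If $\nu=1$, the only inner cells that meet $E$ have $d\asymp\ep$. We obtain:

\begin{prop}\label{layers}
Let $\|\alpha\|_\infty\le1$.
\begin{itemize}
\item[i)] If $\alpha=0$ outside $\{1-\delta\le r\le1\}$, then
$$\|X(\alpha)\|_{L^2}\le CN^{k-\frac{m+1}2}(\delta^{3/2}+N^{-1/2}).$$
\item[ii)] If $\alpha=0$ outside $D$, and $\nu=2$ or $2k>m+1$, then
$$\|X(\alpha)\|_{L^2}\le CN^{k-\frac{m+2}2}\log N.$$
\item[iii)] If $\alpha=0$ outside $\{1<r\le1+\delta\}$, $\nu=1$ and $2k\le m+1$, then
$$\|X(\alpha)\|_{L^2}\le C(\delta+\ep)^{1/2}.$$
\end{itemize}
\end{prop}

\subsection{The exterior}

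In this subsection $\alpha$ is continuous, with compact support in $E^\circ$. For a given leaf, let $F_1,\dots,F_k$ be independent standard Gaussian functions associated with $\hcal$, and let $\Omega_\infty=\frac12dd^c\log\kcal(y,y)$. Let $\alpha_\infty$ be the sum of the terms of $\alpha(\zeta,0)$ that contain $d\zeta\wedge d\bar\zeta$, regarded as a form on $\Delta\times\C^n$. Put
$$\Lambda_j^b=[F_1=\dots=F_{j-1}=0]\wedge\Omega_\infty^{k-j}\wedge\alpha_\infty .$$
Choose a continuous function $\beta\ge0$ of compact support with $\pi^{-n}\int\beta(|u|)\,du=1$. Writing $y=(\zeta,A_\zeta u)$, define
\begin{equation}\label{vj}
v_j(\alpha)=\frac14\int_B\E\iint\beta(|u|)\,\Li_2\big(P_\infty(y,y')^2\big)\,d\Lambda_j^b(y)\,d\Lambda_j^b(y')\;d\lambda(b).
\end{equation}
The density $\rho$ enters the model only through the zero-free factor $1/O(\zeta)$. This factor does not affect the zeros, $P_\infty$ or $\Omega_\infty$. So $v_j(\alpha)$ depends only on $\alpha$ and $V|_E$.

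\begin{prop}\label{LLN}
The random variable $N^{m+1-2k}\vcal_j$ converges in $L^1$ to the constant $v_j(\alpha)$.
\end{prop}

\begin{proof}
The support of $\alpha$ meets $O(N^n)$ cells, in boundedly many outer families. Put $\tilde\Lambda=N^{m-k}\Lambda_j$. By Lemma \ref{mom}, $|\tilde\Lambda|(\cc)$ has bounded moments of every order, and
$$N^{m+1-2k}\vcal_j=\tfrac14N^{-n}\iint\Li_2(P_N^2)\,d\tilde\Lambda\,d\tilde\Lambda .$$
Let $0\le\chi\le1$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $t_b(z)=\sqrt N\dist(b,\pi z)$ and
$$\vcal_{N,R}(b)=\frac14\iint\beta(t_b(z))\,\chi\big(t_b(z')/R\big)\,\Li_2\big(P_N(z,z')^2\big)\,d\tilde\Lambda(z)\,d\tilde\Lambda(z').$$

We first remove the distant pairs. Uniformly in $z$, $\int\beta(t_b(z))\,d\lambda(b)=N^{-n}(1+o(1))$. On a pair of cells, the supremum of $P_N^2$ is bounded by a constant times its mean over the doubled cells. Hence, for a compact set $E'\subset E^\circ$,
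\begin{multline*}
\E\Big|N^{m+1-2k}\vcal_j-\int_B\vcal_{N,R}\,d\lambda\Big|\\
\le o(1)+C\int_{E'}\Big[N^n\int_{E'\setminus\pi^{-1}B_{R-C}(\pi z)}P_N(z,z')^2\,d\vol(z')\Big]d\vol(z).
\end{multline*}
On $E'$ we have $N^nP_N(z,z')^2\le C|e_z(z')|_N^2$. So the bracket is bounded, by \eqref{crude}. By Proposition \ref{scale}(ii) and Fatou's lemma, the upper limit in $N$ of the right side tends to $0$ as $R\to\infty$.

Next fix $R$ and $b$. By Proposition \ref{scale}(i), the functions $\rcal_Np_i$ converge in law to the $F_i$, in the topology of locally uniform convergence. We may assume that the convergence is almost sure. The space $\hcal$ contains the zero-free function $\Gamma$. Conditioning on the components orthogonal to $\Gamma$ and applying Sard's theorem, we see that $0$ is almost surely a regular value of $(F_1,\dots,F_{j-1})$. The rescaled currents $\mathsf Y_{j-1}$ therefore converge weakly to the zero current of this map.

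In the rescaled coordinates, $\Omega\to\Omega_\infty$, $N^{m-k}\alpha\to\alpha_\infty$, $P_N\to P_\infty$ and $t_b\to|u|$, all locally uniformly. Thus $\vcal_{N,R}(b)$ converges in law to the corresponding truncated integral $\vcal_R(b)$ in the model.

The moments of $\vcal_{N,R}(b)$ are bounded uniformly in $N$ and $b$, because it involves boundedly many cells. So $\E\,\vcal_{N,R}(b)\to\E\,\vcal_R(b)$. For $b\ne b'$, Proposition \ref{scale}(iii) shows that the two limits are independent, so the covariance of $\vcal_{N,R}(b)$ and $\vcal_{N,R}(b')$ tends to $0$. By dominated convergence on $B$ and on $B\times B$,
$$\int_B\vcal_{N,R}\,d\lambda\to\int_B\E\,\vcal_R\,d\lambda\qquad\text{in }L^2 .$$

Finally, the estimate for distant pairs holds with $|\tilde\Lambda|$ in place of $\tilde\Lambda$, and it passes to the model by Fatou's lemma. Hence \eqref{vj} converges absolutely, and we may let $R\to\infty$.
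\end{proof}

By \eqref{Vj}, $N^{m+1-2k}\E X(\alpha)^2\to\sum_jv_j(\alpha)$. Now let $\chi_\delta\in C_c(E^\circ)$ satisfy $0\le\chi_\delta\le1$, with $\chi_\delta=1$ on $\{r\le1-\delta\}$. By Proposition \ref{layers}(i), the limit
$$\sigma_E^2(\phi):=\lim_{\delta\to0}\sum_{j=1}^kv_j(\chi_\delta\,dd^c\phi)$$
exists, and
\begin{equation}\label{ext}
N^{m+1-2k}\,\E X(1_E\,dd^c\phi)^2\to\sigma_E^2(\phi).
\end{equation}
Part (i) of Theorem \ref{main} follows from \eqref{mart}, \eqref{ext} and Proposition \ref{layers}(ii).

\subsection{The first increment}

By Lemma \ref{model}(ii), the restriction of $\Omega_\infty$ to a fiber $\{\zeta\}\times\C^n$ is the constant form $\theta(\zeta,0)$. Since $\alpha_\infty$ contains $d\zeta\wedge d\bar\zeta$, for $\alpha=\chi_\delta\,dd^c\phi$ we have $\Lambda_1^b=\chi_\delta\psi\otimes\pi^{-n}du$. By \eqref{Pinf},
$$\pi^{-n}\int\Li_2(P_\infty^2)\,du'=\sum_{a\ge1}\frac{\tau^a\kappa^{a-1}}{a^{n+2}}=\frac{\Li_{m+1}(\tau\kappa)}\kappa ,$$
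and this function is bounded. Thus $v_1(\chi_\delta\,dd^c\phi)$ tends to the right side of \eqref{poly}. As every $v_j$ is nonnegative, \eqref{poly} follows, with equality for $k=1$.

The kernels $\tau$ and $\kappa=|\langle\mathsf v_\zeta,\mathsf v_{\zeta'}\rangle|^2$ are positive semidefinite, so each term of the series contributes a nonnegative amount. The term $a=1$ contributes
$$\iint\tau\,\psi(\zeta)\psi(\zeta')=\sum_{i,j\ge0}\Big|\int_\Delta(1-|\zeta|^2)\zeta^i\bar\zeta^j\,\psi\Big|^2 .$$
By the Weierstrass approximation theorem, this vanishes only if $\psi=0$ on the leaf. Conversely, if $k=1$ or $k=m$, then $\psi=0$ implies $\alpha_\infty=0$, and all the $v_j$ vanish. This proves part (iii).

\subsection{The interior}\label{s-int}

Suppose that $\nu=1$ and $2k\le m+1$. Let $\mathsf p_1,\mathsf p_2,\dots$ be orthonormal polynomials for the original inner product, ordered by degree. We couple all degrees by writing $p_j=\sum_{i\le\dim\pcal_N}c_{ji}\mathsf p_i$, with one array of independent standard complex Gaussian variables $c_{ji}$. The sum $\sum|\mathsf p_i|^2$ is locally bounded in $D$, so the full series almost surely converge locally uniformly there. For $\alpha$ continuous with compact support in $D$, define $X^\infty(\alpha)$ by \eqref{X}, using these series in place of the $p_j$.

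We claim that $X(\alpha)\to X^\infty(\alpha)$ in $L^2$. The measures $\Lambda_j$ converge weakly almost surely, by the argument with Sard's theorem used above. Their total variations have bounded moments, by Lemma \ref{mom}. Truncate $\log|\xi_j|$ at the levels $\pm A$. The truncated integrals converge almost surely, and hence in $L^2$. By Minkowski's inequality, the truncation error tends to $0$ in $L^2$ as $A\to\infty$, uniformly in $N$. This proves the claim.

Let $\chi_\delta'\in C_c(D)$ satisfy $0\le\chi'_\delta\le1$, with $\chi'_\delta=1$ on $D\setminus\{r\le1+\delta\}$. By Proposition \ref{layers}(iii), the $L^2$ limit
$$X_D(\phi):=\lim_{\delta\to0}X^\infty(\chi'_\delta\,dd^c\phi)$$
exists, and
\begin{equation}\label{int}
X(1_D\,dd^c\phi)\to X_D(\phi)\qquad\text{in }L^2 .
\end{equation}

If $2k<m+1$, the exterior part tends to $0$ in $L^2$ by \eqref{ext}. If $2k=m+1$, then $k<m$. For fixed $\delta$, the form $\chi_\delta'\,dd^c\phi$ meets boundedly many cells, while the cells that meet $\chi_\delta\,dd^c\phi$ have $a_\cc=O(N^{k-m})$. Polarizing \eqref{Vj} and using Lemma \ref{mom} and \eqref{frame}, we get
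$$\E\,X(\chi_\delta\,dd^c\phi)\,X(\chi_\delta'\,dd^c\phi)=O(N^{k-m})\to0 .$$
By Proposition \ref{layers}(i) and (iii), the exterior and interior parts are asymptotically uncorrelated. Part (ii) now follows from \eqref{ext} and \eqref{int}. This completes the proof of Theorem \ref{main}.\qed

\section{Asymptotic normality: Proof of Theorem \ref{AN}}\label{s-AN}

We apply the following criterion to each increment of the martingale. It is a variant of \cite[Theorem 2.2]{ST} in which the hypothesis involves an operator norm. This suits our situation, because Proposition \ref{cells} controls $P_N^2$ rather than $P_N$.

\begin{lem}\label{CLT}
Let $\Lambda^N$ be nonrandom finite signed measures such that
$$\frac14\iint\Li_2(P_N^2)\,d\Lambda^Nd\Lambda^N\to v,\qquad\iint P_N^2\,d|\Lambda^N|\,d|\Lambda^N|\le C,$$
$$\varrho_N:=\sup_{\|p\|=1}\int|\langle p,e_z\rangle|^2\,d|\Lambda^N|(z)\to0 .$$
Then $\int l_1\,d\Lambda^N$ converges in law to a centered Gaussian variable of variance $v$. It is asymptotically independent of any fixed number of coefficients of $p_1$ in an orthonormal basis.
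\end{lem}

\begin{proof}
We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. They state that finitely many sequences, each in a Wiener chaos of fixed order, converge jointly to a Gaussian vector if their covariances converge and all nontrivial contractions of their kernels tend to $0$.

Expand $l_1$ by \eqref{lag}. The terms with $a>a_0$ contribute $O(1/a_0)$ to the variance. The $a$-th term lies in the chaos of order $2a$. Its kernel is a constant multiple of the symmetrization of $\int e_z^{\otimes a}\otimes\bar e_z^{\otimes a}\,d\Lambda^N$.

A nontrivial contraction of this kernel is a finite linear combination of operator products $\mathsf M\mathsf M'$. Each factor has the form $\int\mathsf x_z\otimes\mathsf y_z\,d\Lambda^N$, where $\mathsf x_z$ and $\mathsf y_z$ are nonempty tensor products of copies of $e_z$ and $\bar e_z$. We have
$$\|\mathsf M'\|_{HS}^2=\iint P_N^{2a}\,d\Lambda^Nd\Lambda^N\le C .$$

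On $L^2(|\Lambda^N|)$, the operator with kernel $\langle e_z,e_{z'}\rangle$ has norm $\varrho_N$. The kernel $\langle\mathsf x_z,\mathsf x_{z'}\rangle$ is the pointwise product of this kernel, or of its conjugate, with a positive semidefinite kernel equal to $1$ on the diagonal. By Schur's product theorem, it also defines an operator of norm at most $\varrho_N$. The same holds for $\mathsf y_z$. The Cauchy--Schwarz inequality then gives $\|\mathsf M\|_{op}\le\varrho_N$, so
$$\|\mathsf M\mathsf M'\|_{HS}\le C\varrho_N\to0 .$$

Pass to a subsequence along which the variance of each term converges. The terms with $a\le a_0$ and the given coefficients of $p_1$ are mutually orthogonal, so they converge jointly to independent Gaussian variables. Letting $a_0\to\infty$ proves the lemma.
\end{proof}

Let $\alpha=\chi_\delta\,dd^c\phi$. Condition on $p_1,\dots,p_{j-1}$ and take
$$\Lambda^N=N^{\frac{m+1}2-k}\Lambda_j=N^{-n/2}\tilde\Lambda .$$
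The first hypothesis of Lemma \ref{CLT} holds in probability, with $v=v_j(\alpha)$, by Proposition \ref{LLN}. The double integral in the second hypothesis is bounded in probability, by \eqref{layer}. For the third, \eqref{frame} gives
$$\varrho_N\le CN^{-n/2}\max_\cc|\tilde\Lambda|(\cc).$$
There are $O(N^n)$ cells, and the variables $|\tilde\Lambda|(\cc)$ have bounded fourth moments. Hence $\E\varrho_N=O(N^{-n/4})$. This tends to $0$ because $m\ge2$.

Lemma \ref{CLT} applies to every sequence of measures that satisfies its hypotheses. It follows that, for real $t$,
$$\E\Big[\exp\big(itN^{\frac{m+1}2-k}X_j(\alpha)\big)\,\Big|\,p_1,\dots,p_{j-1}\Big]\to e^{-t^2v_j(\alpha)/2}$$
in probability. If a bounded continuous function of finitely many coefficients of $p_j$ is inserted, the limit is multiplied by its mean.

Apply this successively for $j=k,k-1,\dots,1$. We find that $N^{\frac{m+1}2-k}X(\alpha)$ converges in law to a centered Gaussian variable of variance $\sum_jv_j(\alpha)$, and is asymptotically independent of any finite set of the coefficients. By Proposition \ref{layers}(i) we may let $\delta\to0$. The same conclusion therefore holds for $N^{\frac{m+1}2-k}X(1_E\,dd^c\phi)$, with variance $\sigma_E^2(\phi)$.

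Under the hypotheses of Theorem \ref{main}(i), the interior part is negligible by Proposition \ref{layers}(ii). This proves the first assertion of Theorem \ref{AN}.

Under those of Theorem \ref{main}(ii), the interior part converges in $L^2$ to $X_D(\phi)$ by \eqref{int}. If $2k<m+1$, the exterior part tends to $0$. If $2k=m+1$, it converges in law to $\mathcal N$. The two limits are independent, because $X_D(\phi)$ is an $L^2$ limit of functions of finitely many of the $c_{ji}$. This completes the proof.\qed

\section{Open problems}\label{s-open}

\begin{enumerate}
\item For a general smooth weight, or a general strictly pseudoconvex domain, the exterior need not be smoothly fibered by discs. Is the variance still $O(N^{m-1})$ when $k=m$? One may also ask for the analogue of Theorem \ref{main} for measures on a convex body in $\R^m$.

\item For $1<k<m$, the condition $\theta^{k-1}\wedge dd^c\phi\not\equiv0$ only tests the first of the integrals \eqref{vj}. We expect that $\sigma_E(\phi)>0$ whenever the form $\alpha_\infty$ associated with $dd^c\phi$ is not identically zero.

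\item If $k=m$ and $\phi$ is harmonic on every leaf, then $\sigma_E(\phi)=0$. The true order of the variance is then unknown, and the zeros near $\partial D$ may contribute to it.

\item We have not treated the number of zeros in an open set. If the boundary of the set crosses $\partial D$, the exterior fluctuations compete with a boundary term of the kind found in \cite{SZ2}.
\end{enumerate}

\end{document}
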